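# Hölder continuity of the integrated density of states by Lagrange interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Tao and Voda on the integrated density of states of quasi-periodic Jacobi operators with positive Lyapunov exponent. One application of Lagrange's formula replaces the large deviation theorem, the avalanche principle and the counting of zeros. For trigonometric coefficients of degree $d$ we obtain every Hölder exponent below $1/(2d)$, whether or not the off-diagonal coefficient has zeros.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and let $\omega$ be irrational. Let $a:\mathbb T\to\mathbb R$ and $b:\mathbb T\to\mathbb C$ be real analytic, with $b\not\equiv0$. Write $a_n=a(x+n\omega)$ and $b_n=b(x+n\omega)$, and consider
$$
(H(x)\phi)_n=-b_{n+1}\phi_{n+1}-\overline{b_n}\,\phi_{n-1}+a_n\phi_n\qquad\text{on }\ell^2(\mathbb Z).
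$$
Let $H_N(x)$ be the restriction of $H(x)$ to $[0,N-1]$. Counting with multiplicity, put
$$
\nu_N(J)=\frac1N\int_{\mathbb T}\#\{\text{eigenvalues of }H_N(x)\text{ in }J\}\,dx .
$$
Let $\nu$ be the average over $x$ of the spectral measure of $H(x)$ at the basis vector $\mathbf e_0$. Comparing moments shows that $\nu_N\to\nu$ weakly. The integrated density of states $\mathcal N$ is the distribution function of $\nu$.

For a continuous scalar or square-matrix function $A$ on $\mathbb T$, set
$$
A_n(x)=A(x+(n-1)\omega)\cdots A(x),\qquad 
\Lambda(A)=\lim_{n}\frac1n\int_{\mathbb T}\log\|A_n\|=\inf_{n}\frac1n\int_{\mathbb T}\log\|A_n\|.
$$
For $z\in\mathbb C$ put
$$
M(x,z)=\begin{pmatrix}a(x)-z&-\overline{b(x)}\\ b(x+\omega)&0\end{pmatrix},\qquad \Lambda(z)=\Lambda(M(\cdot,z)),\qquad D=\int_{\mathbb T}\log|b|.
$$
The transfer matrix of $H$ is $M(x,z)/b(x+\omega)$, so the Lyapunov exponent is $L(z)=\Lambda(z)-D$.

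**Theorem A** (Tao–Voda [TV, Theorem 1.1]). *Suppose $\|n\omega\|_{\mathbb T}\ge c\,n^{-1}(\log n)^{-\alpha}$ for $n\ge2$, where $c>0$ and $\alpha>1$. Let $a,b$ be trigonometric polynomials of maximal degree $d\ge1$. Let $n_b$ be the number of zeros of $b$ on $\mathbb T$, and put $p=1/(n_b+2d)$. Suppose $L>\gamma>0$ on an interval $I$, and let $\varepsilon>0$. Then there are $N_0$ and $\eta_0>0$ such that, for all $E\in I$:*

1. *$\nu_N([E-\eta,E+\eta])\le\eta^{p-\varepsilon}$ if $N\ge N_0$ and $N^{-1/p}\ll\eta\le1/N$;*
2. *$\mathcal N(E+\eta)-\mathcal N(E-\eta)\le\eta^{p-\varepsilon}$ if $0<\eta\le\eta_0$.*

### Previous work

For Schrödinger operators ($b=1$), Goldstein and Schlag proved Hölder continuity [GS1], and later every exponent below $1/(2d)$ [GS2]. Tao and Voda adapted [GS2]. Their proof uses large deviation estimates for determinants, the avalanche principle, Cartan's estimate, Jensen averages, a multiscale count of zeros, and the continuity of $L$.

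Still for $b=1$, Han and Schlag replaced $d$ by Avila's acceleration [HS1]. They also proved Hölder continuity, with a non-sharp exponent, for certain Liouville frequencies [HS2]. Ye and You [YY] showed that no exponent above $1/(2d)$ is possible in general. The endpoint is known in special cases, such as the noncritical almost Mathieu operator [AJ].

The simplest earlier proof of the sharp range of exponents that I know is Han and Schlag's [HS3]. It covers all Diophantine frequencies and block matrices, and it replaces the multiscale count by a pigeonhole argument. It still imports a large deviation theorem for determinants, a convergence rate obtained from the avalanche principle, a global zero count, and the continuity of $L$. It then factors the determinants locally, using the theorems of Harnack and Rouché. It also assumes that $b$ has no zeros.

### What is new

The main contribution is the proof in Sections 2–5, which needs none of these tools and quotes only textbook facts. On the frequency we assume throughout only that
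$$
\lim_{n\to\infty}\frac1n\log\|n\omega\|_{\mathbb T}=0. \tag{1}
$$
Every Diophantine frequency satisfies (1).

**Theorem 1.** *Let $a,b$ be trigonometric polynomials of degree at most $d$, where $d\ge1$. Let $\gamma>0$ and $0<\sigma<1/(2d)$. There is $C$ such that*
$$
\nu([E-\eta,E+\eta])\le C\eta^\sigma,\qquad \nu_N([E-\eta,E+\eta])\le C\eta^\sigma+\frac2N \tag{2}
$$
*for all real $E$ with $L(E)\ge\gamma$, all $\eta>0$ and all $N\ge1$.*

This implies both parts of Theorem A and removes $n_b$ from the exponent. To my knowledge, this range of exponents is new when $b$ has zeros, and also for non-Diophantine frequencies satisfying (1).

Tao and Voda remark that their theorem extends to analytic $a,b$, with an unspecified constant in place of $d$. Section 6 proves this extension, with $d$ given by the acceleration.

### The idea and its sources

Suppose the Green's function at energy $z$ exceeds $t$ on a set $B$ of phases. By Cramer's rule, $\det(H_n(x)-z)$ is then smaller than its maximum by a factor of about $t$ along an orbit segment of length almost $n$ attached to each point of $B$. The determinant has only $2dn+1$ Fourier coefficients, so $2d+1$ such segments determine it. Interpolation then gives $|B|^{2d}\le e^{o(n)}/t$, which is all we need.

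Interpolating determinants along orbit segments is Jitomirskaya's method for almost Mathieu localization [J]. Playing $2d+1$ orbits against $2dn$ zeros is the count behind [GS2, TV]. Sliding a window of fixed length appears in [HS3], and a resolvent comparison like (10) below is used in [HS2]. The new ingredient is Lemma 3, which turns the count directly into a bound on $|B|$.

We write $|B|$ for Lebesgue measure and $\|\cdot\|_\infty$ for the supremum over $x\in\mathbb T$.

## 2. Standard facts

**Determinants.** Let $f_n(x)=f_n(x,z)=\det(H_n(x)-z)$, with $f_0=1$ and $f_{-1}=0$. The recurrence $f_{n+1}=(a_n-z)f_n-|b_n|^2f_{n-1}$ gives, by induction,
$$
M_n(x)=\begin{pmatrix}f_n(x)&-\overline{b_0}\,f_{n-1}(x+\omega)\\ b_nf_{n-1}(x)&-\overline{b_0}\,b_nf_{n-2}(x+\omega)\end{pmatrix}.
$$
Hence $|f_n|\le\|M_n\|$. Also, for $n\ge2$ and a constant $C$ depending only on $b$,
$$
e^{n\Lambda(z)}\le\|M_n\|_\infty\le C\max\big(\|f_n\|_\infty,\|f_{n-1}\|_\infty,\|f_{n-2}\|_\infty\big). \tag{3}
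$$

**The Thouless formula.** For all $z\in\mathbb C$,
$$
\Lambda(z)=\int\log|s-z|\,d\nu(s). \tag{4}
$$
We recall the argument of [CS], to show that zeros of $b$ do no harm. Let $z\notin\mathbb R$. The ratios $f_{n-1}(x)/f_n(x)$ and $f_{n-1}(x+\omega)/f_n(x)$ are diagonal entries of $(H_n(x)-z)^{-1}$, so they are bounded by $1/|\operatorname{Im}z|$. Thus $|f_n|\le\|M_n\|\le C_z|f_n|$, and (4) follows from $\nu_n\to\nu$.

Both sides of (4) are subharmonic on $\mathbb C$, the left side being the decreasing limit of $2^{-k}\int\log\|M_{2^k}\|\,dx$. Since they agree almost everywhere, they agree everywhere. In particular, $L$ is upper semicontinuous.

Put $G(x,z)=\langle\mathbf e_0,(H(x)-z)^{-1}\mathbf e_0\rangle$, so that $\int_{\mathbb T} G(x,z)\,dx=\int(s-z)^{-1}d\nu(s)$. By (4), for $E\in\mathbb R$ and $\eta>0$,
$$
\frac{\nu([E-\eta,E+\eta])}{2\eta}\le\int\frac{\eta\,d\nu(s)}{(s-E)^2+\eta^2}=\partial_\eta\Lambda(E+i\eta)\le\int_{\mathbb T}|G(x,E+i\eta)|\,dx. \tag{5}
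$$

**A uniform upper bound.** The following is well known; see [F, JM].

**Lemma 2.** *Let $A$ be continuous and let $\lambda>\Lambda(A)$. There is $C$ such that $\|\tilde A_n\|_\infty\le Ce^{n\lambda}$ for all $n\ge0$ and all $\tilde A$ in a uniform neighbourhood of $A$.*

*Proof.* Choose $k$, and then $\tau>0$, so that the continuous function $g=\log(\|A_k\|+\tau)$ has $\int g<k\lambda$. For $\tilde A$ near $A$ we have $\|\tilde A_k\|\le e^g$. Since $k\omega$ is irrational, the averages of $g$ along the rotation by $k\omega$ converge uniformly to $\int g$. Hence $\sum_{j=0}^{s-1}g(x+jk\omega)\le sk\lambda+C$ for all $s$ and $x$. Now split $\tilde A_n$ into blocks of length $k$ and fewer than $k$ remaining factors. ∎

## 3. Interpolation along orbits

The next lemma is a Remez-type inequality in which the power of $|B|$ does not grow with the degree.

**Lemma 3.** *Fix an integer $k\ge1$ and $\delta>0$. There is $C=C(k,\delta,\omega)$ with the following property. Let $m\ge1$, let $B\subset\mathbb T$ be measurable, and let $f$ be a trigonometric polynomial with $2\deg f<(k+1)m$. Suppose $\mu>0$ and $|f(x+j\omega)|\le\mu$ for all $x\in B$ and all $j$ in a fixed set of $m$ consecutive integers. Then*
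$$
|B|^k\,\|f\|_\infty\le Ce^{\delta m}\mu .
$$

*Proof.* We may assume $|B|>0$. After translating $B$, we may also assume that the integers are $0,\dots,m-1$. Put
$$
q=e^{2\pi i\omega},\qquad Q(w)=\prod_{j=0}^{m-1}(w-q^j),\qquad Q_j(w)=\frac{Q(w)}{w-q^j}.
$$

*Step 1: one orbit.* We claim that there is $R=R(m)=e^{o(m)}$ such that
$$
|Q(w)|\le R,\qquad |Q_j(w)|\le R,\qquad |Q_j(q^j)|\ge 1/R\qquad(|w|=1,\ 0\le j<m). \tag{6}
$$
Apply Lemma 2 to the scalar function $1-e^{2\pi ix}$, for which $\int\log|1-e^{2\pi ix}|\,dx=0$. For every $\tau>0$, it bounds a product of $n$ consecutive factors $|w-q^j|$ by $C_\tau e^{\tau n}$. This gives the two upper bounds.

For the lower bound we use an identity of Hardy and Littlewood [HL]. By (1), the function
$$
\Phi(w)=\exp\sum_{n\ge1}\frac{w^n}{n(1-q^n)}=\sum_{n\ge0}c_nw^n
$$
is holomorphic in the unit disc, so $|c_n|\le C_\tau e^{\tau n}$ for every $\tau>0$. It satisfies $\Phi(qw)=(1-w)\Phi(w)$. Comparing coefficients gives $c_n=\prod_{r=1}^n(1-q^r)^{-1}$. Therefore $1/|Q_j(q^j)|=|c_j\,c_{m-1-j}|$, and (6) follows.

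*Step 2: the nodes.* Choose $x_0,\dots,x_k\in B$, one after another, so that
$$
\|x_r-x_s+j\omega\|_{\mathbb T}\ge\frac{|B|}{4km}\qquad(r\ne s,\ |j|<m).
$$
This is possible because each chosen point excludes a set of measure less than $|B|/k$. Put $w_r=e^{2\pi ix_r}$. The $(k+1)m$ nodes $w_rq^j$, with $0\le r\le k$ and $0\le j<m$, are distinct.

We have $|e^{2\pi ix}-1|\ge4\|x\|_{\mathbb T}$. So for $r\ne s$ the point $w_rq^j/w_s$ is at distance at least $|B|/(km)$ from every zero of $Q$. The partial fraction expansion
$$
\frac1{Q(w)}=\sum_{l=0}^{m-1}\frac1{Q_l(q^l)\,(w-q^l)}
$$
and (6) now give
$$
\frac1{|Q(w_rq^j/w_s)|}\le\frac{km^2R}{|B|}\qquad(r\ne s). \tag{7}
$$

*Step 3: interpolation.* The Lagrange basis polynomial of the node $w_rq^j$ is
$$
\frac{Q_j(w/w_r)}{Q_j(q^j)}\prod_{s\ne r}\frac{Q(w/w_s)}{Q(w_rq^j/w_s)}.
$$
By (6) and (7), its modulus on $|w|=1$ is at most $R^2(km^2R^2/|B|)^k$.

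The function $e^{2\pi ix\deg f}f(x)$ is a polynomial in $w=e^{2\pi ix}$ of degree less than $(k+1)m$. Its modulus at each node is at most $\mu$. Lagrange's formula gives
$$
\|f\|_\infty\le(k+1)m\,R^2\Big(\frac{km^2R^2}{|B|}\Big)^k\mu .
$$
Since $R=e^{o(m)}$, the lemma follows. ∎

## 4. The Green's function

In Sections 4 and 5, $a$ and $b$ are trigonometric polynomials of degree at most $d$. Hence $\deg f_n\le dn$.

**Proposition 4.** *Let $E_0\in\mathbb R$ with $L(E_0)>0$, and let $0<\sigma<1/(2d)$. There are $\delta,C>0$ and a disc $U$ centred at $E_0$ such that, for $z=E+i\eta\in U$ with $\eta>0$,*
$$
\Lambda(z)\ge\Lambda(E_0)-\delta\quad\Longrightarrow\quad\int_{\mathbb T}|G(x,z)|\,dx\le C\eta^{\sigma-1}. \tag{8}
$$

*Proof.* Write $L_0=L(E_0)$. Fix any integer $K>4d+2$, and define $\delta>0$ and $\lambda$ by
$$
1-\frac{3K\delta}{L_0}=2d\sigma,\qquad\lambda=\Lambda(E_0)+\delta.
$$
Below, constants $C$ depend only on $a,b,d,\omega,E_0,\sigma,K$.

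Apply Lemma 2 to $M(\cdot,E_0)$ and to $b$, noting that $\lambda-L_0=D+\delta$. We get a disc $U$ about $E_0$, of radius less than $1$, such that
$$
|f_n(x,z)|\le Ce^{n\lambda},\qquad|b_0\cdots b_{n-1}|\le Ce^{n(\lambda-L_0)}\qquad(x\in\mathbb T,\ z\in U,\ n\ge0). \tag{9}
$$

Fix $z=E+i\eta\in U$ with $\eta>0$ and $\Lambda(z)\ge\Lambda(E_0)-\delta=\lambda-2\delta$. Let
$$
\ell=\lceil L_0^{-1}\log(1/\eta)\rceil,\qquad\text{so that}\quad e^{-\ell L_0}\le\eta.
$$
By (3), we can choose $n\in\{K\ell,K\ell+1,K\ell+2\}$ with
$$
\|f_n\|_\infty\ge C^{-1}e^{n(\lambda-2\delta)}.
$$

*Step 1: where $G$ is large, $f_n$ is small.* Let $\ell\le j<n-\ell$ and $u=(H(x)-z)^{-1}\mathbf e_j$. Then $u_j=G(x+j\omega,z)$ and $\|u\|\le1/\eta$. The restriction of $u$ to $[0,n-1]$ solves
$$
(H_n(x)-z)\,u|_{[0,n-1]}=\mathbf e_j+\overline{b_0}\,u_{-1}\mathbf e_0+b_nu_n\mathbf e_{n-1}.
$$
Let $f^-=f_j(x)$ and $f^+=f_{n-1-j}(x+(j+1)\omega)$ be the determinants to the left and right of the site $j$. Cramer's rule gives
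$$
f_n(x)\,u_j=f^-f^++\overline{b_0\cdots b_j}\,f^+u_{-1}+b_{j+1}\cdots b_n\,f^-u_n. \tag{10}
$$
By (9) and the choice of $\ell$, for every $x\in\mathbb T$,
$$
|f_n(x)|\,|G(x+j\omega,z)|\le Ce^{n\lambda}\Big(1+\frac{e^{-(j+1)L_0}+e^{-(n-j)L_0}}{\eta}\Big)\le Ce^{n\lambda}.
$$
We have not divided by $b$, which is why its zeros play no role.

*Step 2: level sets.* For $0<t\le1/\eta$, let $B_t=\{x:|G(x,z)|>t\}$. Step 1 shows that
$$
|f_n(x-j\omega)|\le Ce^{n\lambda}/t\qquad(x\in B_t,\ \ell\le j<n-\ell). \tag{11}
$$
Put $m=n-2\ell$. Since $n>(4d+2)\ell$, we have $2\deg f_n\le2dn<(2d+1)m$. Lemma 3 with $k=2d$ gives
$$
|B_t|^{2d}\,\|f_n\|_\infty\le Ce^{n(\lambda+\delta)}/t. \tag{12}
$$
By the choices of $n$, $\ell$ and $\delta$, it follows that
$$
|B_t|^{2d}\le\frac{Ce^{3\delta n}}t\le\frac{C\eta^{-3K\delta/L_0}}t=\frac{C\eta^{2d\sigma}}{\eta t}.
$$
Finally $|G|\le1/\eta$, so
$$
\int_{\mathbb T}|G(x,z)|\,dx=\int_0^{1/\eta}|B_t|\,dt\le C\eta^\sigma\int_0^{1/\eta}(\eta t)^{-1/(2d)}\,dt\le C\eta^{\sigma-1}.\qquad∎
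$$

## 5. Proofs of Theorem 1 and Theorem A

**The local estimate.** The hypothesis in (8) would follow from the continuity of $L$. We do not need that theorem, because (8) itself prevents $\Lambda$ from dropping.

Take $E_0,\delta,C,U$ as in Proposition 4. Choose $h>0$ so small that $Ch^\sigma/\sigma<\delta/2$ and the rectangle $\{E+i\eta:|E-E_0|\le h,\ 0<\eta\le h\}$ lies in $U$. By (4), $\Lambda$ is smooth in the upper half-plane and $\Lambda(E_0+ih)\ge\Lambda(E_0)$. So there is an open interval $V$, with $E_0\in V\subset[E_0-h,E_0+h]$, such that
$$
\Lambda(E+ih)>\Lambda(E_0)-\delta/2\qquad(E\in V).
$$

Fix $E\in V$. Suppose that $\Lambda(E+i\eta)\le\Lambda(E_0)-\delta$ for some $\eta\in(0,h]$, and take the largest such $\eta$. Then the hypothesis in (8) holds on the segment from $E+i\eta$ to $E+ih$. By (5) and (8),
$$
\frac\delta2<\Lambda(E+ih)-\Lambda(E+i\eta)\le\int_\eta^hCy^{\sigma-1}\,dy<\frac\delta2,
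$$
a contradiction. So the hypothesis in (8) holds for all $\eta\in(0,h]$, and (5) gives
$$
\nu([E-\eta,E+\eta])\le2C\eta^\sigma\qquad(E\in V,\ 0<\eta\le h).
$$

**Uniformity in $E$.** The set $\{E\in\mathbb R:L(E)\ge\gamma,\ \operatorname{dist}(E,\operatorname{supp}\nu)\le1\}$ is compact, because $L$ is upper semicontinuous. Cover it by finitely many intervals $V$. Energies farther from $\operatorname{supp}\nu$ have $\nu([E-1,E+1])=0$. This proves the first bound in (2) for all small $\eta$, uniformly in $E$. Since $\nu(\mathbb R)=1$, enlarging $C$ gives it for all $\eta>0$.

**Finite volume.** Let $J=[E-\eta,E+\eta]$. The number of eigenvalues in $J$ of a Hermitian matrix $T$ is the largest dimension of a subspace on which $\|(T-E)v\|\le\eta\|v\|$. A Hermitian perturbation of rank $r$ therefore changes this number by at most $r$.

The matrices $H_{kN}(x)$ and $\bigoplus_{j=0}^{k-1}H_N(x+jN\omega)$ differ by a matrix of rank at most $2k$. Integrating in $x$ gives $\nu_N(J)\le\nu_{kN}(J)+2/N$. Since $J$ is closed, letting $k\to\infty$ yields
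$$
\nu_N(J)\le\nu(J)+2/N .
$$
This completes the proof of Theorem 1. ∎

**Proof of Theorem A.** We may assume $\varepsilon<p$. Since $p\le1/(2d)$, Theorem 1 applies with $\sigma=p-\varepsilon/2$. Choose $\eta_0\le1$ so that $(C+2)\eta^\sigma\le\eta^{p-\varepsilon}$ for $\eta\le\eta_0$. Part 2 follows at once.

For part 1, take $N_0\ge1/\eta_0$. If $N\ge N_0$ and $N^{-1/p}\le\eta\le1/N$, then $\eta\le\eta_0$ and $1/N\le\eta^p\le\eta^\sigma$. Hence
$$
\nu_N([E-\eta,E+\eta])\le(C+2)\eta^\sigma\le\eta^{p-\varepsilon}.\qquad∎
$$

## 6. Analytic coefficients

Now let $a,b$ be real analytic. Extend $a$, $b$ and $\overline b$, and hence $M$, holomorphically to a strip around $\mathbb T$. Put
$$
\Lambda(E,y)=\Lambda\big(M(\cdot+iy,E)\big),\qquad\kappa(E)=\limsup_{y\to0}\frac{\Lambda(E,y)-\Lambda(E)}{2\pi|y|}.
$$
For Schrödinger operators, $\kappa$ is Avila's acceleration [A].

**Theorem 5.** *Let $S\subset\mathbb R$ be a compact set on which $L>0$. Let $d\ge1$ be an integer with $\kappa\le d$ on $S$, and let $0<\sigma<1/(2d)$. Then there is $C$ such that (2) holds for all $E\in S$, $\eta>0$ and $N\ge1$.*

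Such a $d$ always exists. Indeed, $\Lambda(E,y)$ is convex in $y$, being a limit of horizontal means of periodic subharmonic functions. It is bounded above for $E\in S$ and $y$ in a fixed neighbourhood of $0$, while $\Lambda(E,0)>D$ on $S$. So $\kappa$ is bounded above on $S$.

*Proof.* The degree of the coefficients was used only to pass from (11) to (12). We recover that step by Fourier truncation, a standard device (see, for example, [JK]).

Given $E_0\in S$, fix a small $\rho>0$ such that
$$
\Lambda(E_0,\pm\rho)<\Lambda(E_0)+2\pi\rho\,(d+\tfrac18).
$$
Run the proof of Proposition 4 with
$$
K>\max\big(8d+4,\ 4L_0/(\pi\rho)\big),
$$
allowing constants to depend on $\rho$ as well. Apply Lemma 2 also to $M(\cdot\pm i\rho,E_0)$, shrinking $U$ if necessary. This bounds $f_n$ on the lines $\operatorname{Im}x=\pm\rho$. Shifting the contour to these lines gives
$$
|\widehat{f_n}(r)|\le C\exp\Big(n\Lambda(E_0)+2\pi\rho\big((d+\tfrac18)n-|r|\big)\Big)\qquad(r\in\mathbb Z).
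$$
Let $g$ be the part of the Fourier series of $f_n$ with $|r|\le(d+\frac14)n$. Since $n\ge K\ell$ and $t\le1/\eta$,
$$
\|f_n-g\|_\infty\le Ce^{n\lambda-\pi\rho n/4}\le Ce^{n\lambda-\ell L_0}\le Ce^{n\lambda}/t. \tag{13}
$$
So $g$ also satisfies (11). Since $n>(8d+4)\ell$, we have
$$
2\deg g\le(2d+\tfrac12)n<(2d+1)(n-2\ell).
$$
Lemma 3 therefore gives (12) for $g$. By (13) and $|B_t|\le1$, (12) holds for $f_n$ too. The rest of Sections 4 and 5 is unchanged, with $S$ as the compact set. ∎
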